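\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathcal F}
\newcommand\I{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\Sone{\mathcal S_1}
\newcommand\In{\mathcal I}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremBD}{Theorem BD}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A sharp quantitative Bichteler--Dellacherie theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every simple integrand bounded by $1$, integrated against a c\`adl\`ag adapted process $S$, gives a result of modulus greater than $1$ with probability at most $\eps$. We show that, up to a stopping time which is finite with probability at most $2\eps$, $S$ is the sum of a local martingale and a process of total variation at most $\log\log(1/\eps)+O(1)$. The bound is optimal up to the additive constant. For a good integrator, one decomposition satisfies such estimates at all scales. It also satisfies $L^p$-estimates for all $0<p\le\infty$, with a constant which stays bounded as $p\to\infty$.

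\bigskip
\noindent\emph{Keywords:} Bichteler--Dellacherie theorem, semimartingale decomposition, good integrators, tail estimates.\\
\emph{Mathematics Subject Classification (2020):} 60G07, 60G48, 60H05
\end{abstract}

\maketitle

\section{Introduction}

By the Bichteler--Dellacherie theorem, a process whose simple stochastic integrals are bounded in probability splits into a local martingale and a process of finite variation. In this paper we determine how large the two parts have to be, in terms of the tails of those integrals.

For a deterministic function there is no loss: if the integrals of all step functions bounded by $1$ are at most $\lambda$, then the total variation is at most $\lambda$. One would hope for the same in the stochastic case. That is, if the integrals exceed $\lambda$ with probability at most $\eps$, then the variation of the drift should exceed a constant multiple of $\lambda$ only with probability of order $\eps$. This turns out to be false, but barely so: the correct threshold is
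\[
\lambda\big(\log\log(1/\eps)+O(1)\big).
\]
The upper bound holds for every c\`adl\`ag adapted process and requires the hypothesis for one pair $(\lambda,\eps)$ only. The lower bound is attained by continuous processes in a Brownian filtration.

In the presence of jumps the canonical decomposition does not satisfy such an estimate. We construct one that does, by clipping the jumps on the side towards which the process drifts. As a by-product, we obtain the classical comparison between the $\mathcal H^p$-norm of a semimartingale and the $L^p$-norms of its integrals with a constant independent of $p\in[1,\infty]$.

\section{Definitions, assumptions and main statement}

Time runs through $[0,1]$, the filtration $(\F_t)$ satisfies the usual conditions, and stopping times take values in $[0,1]\cup\{\infty\}$. Let $\Sone$ be the set of simple integrands $H=\sum_{i=1}^kH^i\I_{(\tau_i,\tau_{i+1}]}$, where $\tau_1\le\dots\le\tau_{k+1}\le1$ are stopping times and $H^i$ is $\F_{\tau_i}$-measurable with $|H^i|\le1$. For a real-valued c\`adl\`ag adapted process $S$ put
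\[
\In_S(H):=\sum_{i=1}^kH^i(S_{\tau_{i+1}}-S_{\tau_i}),\qquad
\varphi_S(\lambda):=\sup_{H\in\Sone}\P(|\In_S(H)|>\lambda).
\]
One calls $S$ a \emph{good integrator} if $\varphi_S(\lambda)\to0$ as $\lambda\to\infty$. A \emph{decomposition} of $S$ is a pair $(M,A)$ of c\`adl\`ag adapted processes starting at $0$ such that $S=S_0+M+A$, $M$ is a local martingale and $A$ has finite variation. We measure its size by the quantity which underlies the $\mathcal H^p$-norms,
\[
\Sigma_t(M,A):=[M]_t^{1/2}+\TV(A)_t ,
\]
where $\TV(A)_t$ is the total variation of $A$ on $[0,t]$.

\begin{theoremBD}
Every good integrator has a decomposition, i.e.\ is a semimartingale.
\end{theoremBD}

For $0<\eps<\beta<1$ we write
\[
\ell(\eps,\beta):=\log\frac{\log(1/\eps)}{\log(\beta/\eps)}>0,\qquad
\delta:=1-\frac\eps\beta,\qquad
K(\eps,\beta):=\ell(\eps,\beta)+C_0\log\frac e\delta ,
\]
where $C_0$ is a sufficiently large absolute constant. Our main result is the following.

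\begin{theorem}\label{main}
Let $S$ be a c\`adl\`ag adapted process.
\begin{enumerate}
\item[(i)] Suppose that $\varphi_S(\lambda)\le\eps<\beta<1$ for some $\lambda,\eps>0$. Then there are a stopping time $\varrho$ with $\P(\varrho<\infty)\le\beta$ and a decomposition $(M,A)$ of $S^\varrho$ such that
\[
\Sigma_t(M,A)\le\lambda K(\eps,\beta)\quad\text{for all } t\in[0,1]\text{ with }t<\varrho .
\]
\item[(ii)] If $S$ is a good integrator, it has one decomposition $(M,A)$ such that
\[
\P\big(\Sigma_1(M,A)>\lambda K(\eps,\beta)\big)\le\beta
\]
for all $\lambda,\eps,\beta>0$ with $\varphi_S(\lambda)\le\eps<\beta<1$.
\end{enumerate}
\end{theorem}

For instance, $K(\eps,2\eps)=\log\log(1/\eps)+O(1)$, while $K(\eps,\sqrt\eps)$ stays bounded as $\eps\to0$. Let $K^*(\eps,\beta)$ be the infimum of the numbers which can replace $K(\eps,\beta)$ in (i), for all processes on all filtered probability spaces.

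\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that
\begin{align*}
|K^*(\eps,\beta)-\ell(\eps,\beta)|&\le C &&\text{if }\ 0<2\eps\le\beta<1,\\
K(\eps,\beta)/C\le K^*(\eps,\beta)&\le K(\eps,\beta) &&\text{if }\ 0<\eps<\beta<1 .
\end{align*}
For $\beta=\eps$ no finite bound holds. The lower bounds remain true if one considers only continuous semimartingales in a Brownian filtration and asks only for a bound on $\TV(A)$.
\end{theorem}

Thus the best bound is known up to an additive constant when $\beta\ge2\eps$. When $\eps<\beta<2\eps$ we determine it only up to a multiplicative constant.

Theorem BD goes back to Bichteler, Dellacherie and Mokobodzki; see \cite{Bi81,DM82,Pr05}. Elementary proofs were given by Beiglb\"ock, Schachermayer and Veliyev \cite{BSV11} and by Beiglb\"ock and Siorpaes \cite{BS14}. The latter paper is our starting point. For bounded $S$ with $\varphi_S(\lambda)\le\eps$, its argument yields a stopping time $\varrho$ with $\P(\varrho<\infty)\le3\eps$ such that the \emph{mean} variation of $S^\varrho$ is at most a constant times $\lambda+\|S\|_\infty$. Through Markov's inequality this gives a pathwise bound of order $(\lambda+\|S\|_\infty)/\eps$ off a set of probability of order $\eps$. Theorem \ref{main} removes the dependence on $\|S\|_\infty$, allows any $\beta>\eps$, and gives the optimal pathwise bound. We use Theorem BD in the proof, so we do not claim a new proof of it.

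Other refinements of Theorem BD restrict the test integrands: to Riemann sums of continuous processes in \cite{BS14}, and recently to integrands given by neural networks in \cite{AS26}. On the quantitative side, the topology defined by $\varphi_S$ was described through decompositions by M\'emin \cite{Me80} and through characteristics and decoupling by Kwapie\'n and Woyczy\'nski \cite{KW92}. Moment estimates with constants depending on $p$ can be found in \cite{Bi81,Bi02,DM82,Pr05}, and $L^2$-estimates in the spirit of quasimartingales in \cite{PZ}. We are not aware of an earlier tail estimate of sharp order.

The choice of decomposition matters. Let $\tau$ be uniform on $[0,1]$ and $S=\I_{[\tau,1]}$, in its natural filtration. Then $\varphi_S(1)=0$, whereas the compensator of $S$ has the exponentially distributed terminal value $-\log(1-\tau)$. So the canonical decomposition cannot be used in Theorem \ref{main}(ii).

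\medskip
Section \ref{sec:clip} constructs the decomposition, and Section \ref{sec:signs} collects what can be learned by integrating random signs. In Section \ref{sec:core} we combine the two and prove Theorem \ref{main}(ii). Part (i) follows in Section \ref{sec:general}, and Theorem \ref{sharp} in Section \ref{sec:sharp}. Section \ref{sec:ram} deals with moments and with Riemann sums.

\medskip
We end this section with some conventions. The letter $C$ stands for absolute constants which may change from line to line. We write $H\cdot S$ for the stochastic integral and $[S]^c$ for the continuous part of $[S]$. A \emph{dyadic integrand} of generation $N$ is an element of $\Sone$ whose stopping times are the points $i2^{-N}$, and $a^N_i:=S_{i2^{-N}}-S_{(i-1)2^{-N}}$. We use the general theory as presented in \cite{JS03}, and the following two facts about a semimartingale $S$.
\begin{enumerate}
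\item[(A)] If $H$ is predictable and $|H|\le1$, then $(H\cdot S)_1$ is a limit in probability of integrals of dyadic integrands. This follows from dominated convergence and a monotone class argument.
\item[(B)] If $f$ is continuous and $f(x)=\sigma x^2+o(x^2)$ as $x\to0$, then $\sum_if(a_i^N)\to\sigma[S]^c_1+\sum_tf(\Delta S_t)$ in probability as $N\to\infty$ \cite[Theorem 3.3.1]{JP12}.
\end{enumerate}

\section{Clipping the jumps}\label{sec:clip}

The idea is easiest to see for a single integrable increment $X$ with positive mean. Doob's decomposition subtracts the mean from $X$. Instead, we choose $c\ge0$ with $\E[X\wedge c]=0$ and write $X=X\wedge c+(X-c)^+$. Neither term is larger in modulus than $X$. The next lemma carries this out in continuous time. Its first step is Davis's device \cite{Da70} for making the jumps predictably bounded. The integrand $H$ below is a damped version of the sign of the drift, which is the test integrand of \cite{BS14}.

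For a semimartingale $S$ and a positive process $\eta$, set
\[
\Gamma(\eta):=\frac12\int_0^1\eta_t\,d[S]^c_t+\sum_{0<t\le1}\frac{\log\cosh(\eta_t\Delta S_t)}{\eta_t}.
\]

\begin{lemma}\label{clip}
Every semimartingale $S$ has a decomposition $(M,A)$ with the following property. For every predictable $\eta>0$ such that $\eta$ and $1/\eta$ are locally bounded, there are a predictable $H$ with $|H|\le1$ and a strictly positive local martingale $Z$ with $Z_0=1$ such that
\begin{equation}\label{path}
\Sigma_1(M,A)\le3[S]_1^{1/2}+(H\cdot S)_1+\int_0^1\frac{d\log Z_t}{\eta_t}+\Gamma(\eta)\quad\text{a.s.}
\end{equation}
\end{lemma}

This property is preserved when $S,M,A$ are multiplied by the same positive constant, as one sees by rescaling $\eta$.

\begin{proof}
\emph{The decomposition.} Let $\Lambda_t:=\sup_{s<t}|\Delta S_s|$, a predictable and locally bounded process, and
\[
J_t:=\sum_{s\le t}\sign(\Delta S_s)(|\Delta S_s|-\Lambda_s)^+,\qquad X:=S-S_0-J .
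\]
The modulus of each summand is the increase of the running maximum of $|\Delta S|$ at time $s$. Hence $\TV(J)_1\le\sup_t|\Delta S_t|\le[S]_1^{1/2}$. Since $|\Delta X|=|\Delta S|\wedge\Lambda$, the semimartingale $X$ is special. Let $B$ be its predictable finite variation part.

By \cite[II.2.9]{JS03} there is a predictable increasing process $G$ such that $B=b\cdot G$ and the jump measure of $X$ has compensator $\nu_t(dx)\,dG_t$, with $b$ and $\nu_t$ predictable. We may take $\nu_t$ to be carried by $[-\Lambda_t,\Lambda_t]$ and to integrate $x^2\wedge1$. We may also assume that
\begin{equation}\label{atom}
b_t=\int x\,\nu_t(dx)\quad\text{whenever }\Delta G_t>0,
\end{equation}
because $\Delta B$ is the predictable projection of $\Delta X$. Let $h_t:=1$ if $b_t\ge0$ and $h_t:=-1$ otherwise, and put
\[
\psi_t(c):=\int(h_tx-c)^+\,\nu_t(dx),\qquad c_t:=\inf\{c\ge0:\psi_t(c)\le|b_t|\}.
\]
The function $\psi_t$ is nonincreasing, is finite and continuous on $(0,\infty)$, vanishes at $\Lambda_t$, and satisfies $\psi_t(0)=\psi_t(0+)$. So $c_t$ is finite and predictable, and $v_t:=|b_t|-\psi_t(c_t)$ is nonnegative and vanishes if $c_t>0$. It also vanishes if $\Delta G_t>0$, since then $|b_t|\le\psi_t(0)$ by \eqref{atom}. Hence $v\cdot G$ is continuous and increases only on $\{c=0\}$. Define
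\[
V_t:=\sum_{s\le t}(h_s\Delta X_s-c_s)^++(v\cdot G)_t .
\]
This increasing process has compensator $|b|\cdot G$. In particular it is locally integrable, and $h\cdot V$ has compensator $B$. Thus
\[
M:=X-h\cdot V,\qquad A:=J+h\cdot V
\]
is a decomposition of $S$. We have $h\Delta M=(h\Delta X)\wedge c$, so $|\Delta M|\le|\Delta S|$ and $[M]\le[S]$.

\emph{The inequality.} Given $\eta$, let
\[
\alpha:=\frac1{1+\eta c},\qquad H:=\alpha h,\qquad U:=-(\eta H)\cdot M .
\]
Then $\Delta U\ge-\eta c/(1+\eta c)>-1$. The stochastic exponential $Z$ of $U$ is therefore a strictly positive local martingale, and
\[
\log Z=U-\tfrac12[U]^c-\sum\big(\Delta U-\log(1+\Delta U)\big).
\]
We integrate $1/\eta$ against this identity and use $H\cdot M=H\cdot X-\alpha\cdot V$. We also use $(1-\alpha)\cdot V=\sum(1-\alpha)\Delta V$, which holds because $\alpha=1$ on $\{c=0\}$. The result is
\begin{equation}\label{ident}
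V_1=(H\cdot X)_1+\int_0^1\frac{d\log Z_t}{\eta_t}+\frac12\int_0^1\eta_t\alpha_t^2\,d[S]^c_t+\sum_t\frac{f_{\eta_tc_t}(\eta_th_t\Delta X_t)}{\eta_t},
\end{equation}
where, for $\gamma\ge0$,
\[
f_\gamma(x):=\frac{\gamma}{1+\gamma}(x-\gamma)^+-\frac{x\wedge\gamma}{1+\gamma}-\log\Big(1-\frac{x\wedge\gamma}{1+\gamma}\Big).
\]
Now $f_\gamma(0)=0$, and
\[
f_\gamma'(x)=\frac{x}{(1+\gamma)(1+\gamma-x)}\quad(x<\gamma),\qquad f'_\gamma(x)=\frac\gamma{1+\gamma}\quad(x>\gamma).
\]
In each of the cases $x<0$, $0\le x<\gamma$ and $x>\gamma$ we get $|f_\gamma'(x)|\le|x|/(1+|x|)\le\tanh|x|$. Hence $f_\gamma\le\log\cosh$, and the last two terms of \eqref{ident} add up to at most $\Gamma(\eta)$. Finally,
\[
\TV(A)_1\le V_1+\TV(J)_1,\qquad (H\cdot X)_1\le(H\cdot S)_1+\TV(J)_1,
\]
and both $\TV(J)_1$ and $[M]_1^{1/2}$ are at most $[S]_1^{1/2}$. This gives \eqref{path}.
\end{proof}

\section{Random signs}\label{sec:signs}

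Testing an integrator with random signs is a classical way to bound its quadratic variation; see \cite{Bi02,KW92}. We need it in the range of large deviations. Let $\xi_i$ be independent symmetric signs on an auxiliary space with probability $\P_\xi$. The following lemma is Cram\'er's change of measure argument. Related bounds for Rademacher sums are in \cite{MS90,Hi93}. We shall often use the elementary inequalities
\begin{equation}\label{elem}
\tfrac12x\tanh x\le\log\cosh x\le x\tanh x,\qquad |x|-\log2\le\log\cosh x\le|x|\wedge\tfrac12x^2 .
\end{equation}

\begin{lemma}\label{tilt}
Let $a_1,\dots,a_r$ be real numbers, $s>0$ and $u\ge4$. If $\sum_isa_i\tanh(sa_i)\ge u$, then
\[
\P_\xi\Big(\sum_i\xi_ia_i\ge\frac{u-2\sqrt u}s\Big)\ge\frac34\exp\Big(-\frac u2-2\sqrt u\Big).
\]
\end{lemma}

\begin{proof}
Decreasing $s$ only shrinks the event, so we may assume equality in the hypothesis. Let $T:=s\sum\xi_ia_i$ and $L:=\sum\log\cosh(sa_i)\ge u/2$. Under the probability $e^{T-L}\,d\P_\xi$, the variable $T$ has mean $u$ and variance $\sum(sa_i)^2/\cosh^2(sa_i)\le u$. So this probability gives mass at least $3/4$ to $\{|T-u|\le2\sqrt u\}$. On that event $e^{L-T}\ge e^{-u/2-2\sqrt u}$.
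\end{proof}

For a semimartingale $S$ and $s>0$ define
\begin{align*}
L_t(s)&:=\tfrac12s^2[S]^c_t+\sum_{r\le t}\log\cosh(s\Delta S_r),\\
Q_t(s)&:=s\,\partial_sL_t(s)=s^2[S]_t^c+\sum_{r\le t}s\Delta S_r\tanh(s\Delta S_r).
\end{align*}
Both are c\`adl\`ag, adapted and increasing in $t$, and $\frac12Q\le L\le Q\le s^2[S]$. Put $u_k:=(\sqrt k+2)^2$.

\begin{lemma}\label{signs}
There is an absolute constant $c_0>0$ with the following property. Let $S$ be a semimartingale and $E$ an event such that
\begin{equation}\label{hyp}
\P\big(E\cup\{|\In_S(H)|>1\}\big)\le\eps\quad\text{for all }H\in\Sone .
\end{equation}
Then for every integer $k\ge1$,
\begin{equation}\label{Qtail}
\P(Q_1(k)>u_k)\le\eps\exp(k/2+11\sqrt k).
\end{equation}
Moreover, for every predictable $H$ with $|H|\le1$ and every $R\ge12$,
\begin{equation}\label{ball}
(1-2e^{-c_0R})\,\P\big(E\cup\{|(H\cdot S)_1|+[S]_1>R\}\big)\le\eps .
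\end{equation}
\end{lemma}

\begin{proof}
For each fixed choice of signs, $\sum_i\xi_ia_i^N$ is the integral of an element of $\Sone$. Since $u_k-2\sqrt{u_k}>k$, Lemma \ref{tilt} and Fubini's theorem give
\[
\P\Big(\sum_ika^N_i\tanh(ka_i^N)>u_k\Big)\le\tfrac43\eps\, e^{u_k/2+2\sqrt{u_k}}=\tfrac43\eps\,e^{k/2+4\sqrt k+6}.
\]
Letting $N\to\infty$ and using (B), we obtain \eqref{Qtail}.

For \eqref{ball}, first let $H$ be a dyadic integrand of generation $N$, with values $H^i$. Write
\[
a_i:=a_i^N,\quad y:=\sum_iH^ia_i,\quad q:=\sum_ia_i^2,\quad T_j:=\sum_{i\le j}(H^i+2\xi_i)a_i .
\]
For fixed signs, apply \eqref{hyp} to the integrand with values $(H^i+2\xi_i)/3$, stopped at the first $j$ with $|T_j|>3$. This gives
\begin{equation}\label{stopped}
\P\big(E\cup\{\max_j|T_j|>3\}\big)\le\eps .
\end{equation}
Now fix $\omega$ with $|y|+q>R$. We claim that $\P_\xi(\max_j|T_j|\le3)\le2e^{-c_0R}$.

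If $q\le R/2$, then $|y|>R/2$, and $\max_j|T_j|\le3$ forces $|\sum\xi_ia_i|\ge R/8$. By Hoeffding's inequality this has probability at most $2e^{-R/64}$.

Suppose that $q>R/2$. As $|T_i-T_{i-1}|\ge|a_i|$, we may assume that $|a_i|\le6$ for all $i$. We can then find at least $q/54-1$ disjoint blocks of consecutive indices, on each of which $18\le\sum a_i^2<54$. For such a block, $Y:=2\sum\xi_ia_i$ satisfies $\E_\xi Y^2\ge72$ and $\E_\xi Y^4\le3(\E_\xi Y^2)^2$. The Paley--Zygmund inequality gives $\P_\xi(|Y|>6)\ge1/12$. The increment of $T$ over the block is $Y$ plus a constant, so by symmetry it exceeds $6$ in modulus with probability at least $1/24$. The blocks being independent, $\P_\xi(\max_j|T_j|\le3)\le(23/24)^{q/54-1}$. This proves the claim.

Averaging \eqref{stopped} over the signs, we obtain \eqref{ball} with $q$ in place of $[S]_1$. Keeping $H$ fixed and letting $N\to\infty$ gives \eqref{ball} for dyadic integrands, and (A) extends it to predictable $H$.
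\end{proof}

\section{The technical core}\label{sec:core}

To see where the iterated logarithm comes from, think of a continuous $S$ and $\beta=2\eps$. By \eqref{Qtail}, the quadratic variation reaches $1/k$ with probability at most about $\eps e^{k/2}$. Having reached this level, we must therefore allow for deviations of the martingale part of conditional probability about $e^{-k/2}$. While the quadratic variation doubles, such a deviation can hide a bounded amount of drift. The relevant values of $k$ lie between $1$ and a multiple of $\log(1/\eps)$, so there are about $\log\log(1/\eps)$ doublings. To obtain the exact leading constant we lower $k$ in unit steps.

The following proposition, with $E=\emptyset$ and applied to $S/\lambda$, gives Theorem \ref{main}(ii), by Theorem BD. The event $E$ will be needed in the next section.

\begin{proposition}\label{core}
There is an absolute constant $C_1$ with the following property. Let $S$ be a semimartingale satisfying \eqref{hyp}, let $(M,A)$ be as in Lemma \ref{clip}, and let $0<\eps<\beta<1$. Then
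\[
\P\Big(E\cup\big\{\Sigma_1(M,A)>\ell(\eps,\beta)+C_1\log(e/\delta)\big\}\Big)\le\beta .
\]
\end{proposition}

\begin{proof}
Put
\[
m:=\max\{1,\lfloor\tfrac1{13}\log(\beta/\eps)\rfloor\},\qquad n:=\lceil\log(1/\eps)\rceil\ge m .
\]
Then $m\ge\frac1{26}\log(\beta/\eps)$, and either $n=1$ or $n\le2\log(1/\eps)$. Hence
\begin{equation}\label{nm}
\log(n/m)\le\ell(\eps,\beta)+\log52 .
\end{equation}
Let $\tau_k:=\inf\{t:Q_t(k)>u_k\}$, so that $\P(\tau_k<\infty)$ is bounded by \eqref{Qtail}. Since $Q_t(k)/k$ increases with $k$ while $u_k/k$ decreases, we have $\tau_{k+1}\le\tau_k$. Consider the predictable process
\[
\eta_t:=m+\sum_{k=m+1}^n\I_{\{t\le\tau_k\}},\qquad\text{for which}\qquad
\frac1{\eta_t}=\frac1n+\sum_{k=m+1}^n\frac{\I_{\{t>\tau_k\}}}{k(k-1)} .
\]
Let $H$ and $Z$ be given by Lemma \ref{clip}. We bound the terms of \eqref{path} in turn.

\emph{The terms $[S]_1$ and $(H\cdot S)_1$.} Let $R:=\max\{12,c_0^{-1}\log(6/\delta)\}$. As $\eps=(1-\delta)\beta$, \eqref{ball} shows that
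\begin{equation}\label{first}
|(H\cdot S)_1|+[S]_1\le R
\end{equation}
outside an event which contains $E$ and has probability at most $\eps/(1-\delta/3)\le(1-2\delta/3)\beta$.

\emph{The term involving $Z$.} By the formula for $1/\eta$,
\[
\int_0^1\frac{d\log Z_t}{\eta_t}=\frac{\log Z_1}n+\sum_{k=m+1}^n\frac{\log(Z_1/Z_{\tau_k\wedge1})}{k(k-1)} .
\]
Let $w:=\log(9/\delta)$. Since $Z$ is a positive supermartingale, Markov's inequality conditionally on $\F_{\tau_k\wedge1}$ and \eqref{Qtail} give
\[
\P\big(\log(Z_1/Z_{\tau_k\wedge1})>k/2+12\sqrt k+w\big)\le\P(\tau_k<\infty)\,e^{-k/2-12\sqrt k-w}\le\eps e^{-\sqrt k-w}.
\]
Also $\P(\log Z_1>\log(1/\eps)+w)\le\eps e^{-w}$, and $\sum_{k\ge1}e^{-\sqrt k}\le2$. So, outside an event of probability at most $3\eps e^{-w}\le\delta\beta/3$,
\begin{equation}\label{second}
\int_0^1\frac{d\log Z_t}{\eta_t}\le1+w+\sum_{k=m+1}^n\frac{k/2+12\sqrt k}{k(k-1)}\le\frac12\log\frac nm+w+C .
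\end{equation}

\emph{The term $\Gamma(\eta)$.} Let $g_t(s):=L_t(s)/s$. Telescoping at each time $t$ from $m$ to $\eta_t$, we find
\[
\Gamma(\eta)=g_1(m)+\sum_{k=m+1}^n\big(g_{\tau_k\wedge1}(k)-g_{\tau_k\wedge1}(k-1)\big).
\]
Now $\partial_sg_t(s)=(Q_t(s)-L_t(s))/s^2$. For $s\le k$, the times strictly before $\tau_k$ contribute at most $u_k/2$ to $Q-L$, because $Q-L\le Q/2$. By \eqref{elem}, a jump at $\tau_k$ contributes at most $\log2$, whatever its size. Thus the $k$-th summand is at most $(u_k/2+\log2)/(k(k-1))$. As $u_k/2+\log2\le k/2+5\sqrt k$, we get
\begin{equation}\label{third}
\Gamma(\eta)\le g_1(m)+\frac12\log\frac nm+C .
\end{equation}
If $m=1$, then $g_1(m)\le[S]_1/2\le R/2$ whenever \eqref{first} holds. If $m\ge2$, then $g_1(m)\le u_m/m\le9$ on $\{\tau_m=\infty\}$. In this case $\delta\ge1/2$, and
\[
\P(\tau_m<\infty)\le\eps e^{12m}\le\beta e^{-m}\le\delta\beta/3 .
\]

The exceptional events have total probability at most $\beta$. Outside them, \eqref{path} and \eqref{first}--\eqref{third} give $\Sigma_1(M,A)\le\log(n/m)+C\log(e/\delta)$. We conclude by \eqref{nm}.
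\end{proof}

\section{One inequality is enough}\label{sec:general}

We now drop the assumption that $S$ is a good integrator. We shall split $\Omega$ into a part where the integrals are bounded in probability and a part where they can be made arbitrarily large. This is analogous to the splitting of Brannath and Schachermayer \cite{BrS99} for convex sets of positive random variables.

\begin{lemma}\label{local}
Let $S$ be c\`adl\`ag and adapted with $\varphi_S(1)\le\eps$, and let $0<\gamma<1$. There is a stopping time $\varrho_0$ such that $S^{\varrho_0}$ is a good integrator and
\[
\P\big(\{\varrho_0<\infty\}\cup\{|\In_{S^{\varrho_0}}(H)|>1\}\big)\le\eps+\gamma\quad\text{for all }H\in\Sone .
\]
\end{lemma}

\begin{proof}
The set $\mathcal K:=\In_S(\Sone)$ is convex and symmetric. Let $\theta:=\lim_{r\to\infty}\varphi_S(r)$. Take $f,g\in\mathcal K$ and average the inequality $\P(|xf+yg|>r)\le\varphi_S(r)$ over $(x,y)\in[-\frac12,\frac12]^2$. Where $|f|\vee|g|>r^2$, the set of $(x,y)$ with $|xf+yg|\le r$ has area at most $2/r$. Therefore, for $r>2$,
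\begin{equation}\label{pair}
\P(|f|\vee|g|>r^2)\le\theta_r:=\frac{\varphi_S(r)}{1-2/r},\qquad\text{and }\theta_r\to\theta .
\end{equation}
Choose $f_n\in\mathcal K$ such that the events $F_n:=\{|f_n|>n^2\}$ satisfy $\P(F_n)\to\theta$. By \eqref{pair}, $\P(F_n\cup F_j)\le\theta_n$ for $j\ge n>2$. Hence $(\I_{F_n})$ is Cauchy in $L^1$ and converges to $\I_F$ for some $F\in\F_1$ with $\P(F)=\theta$. Applying \eqref{pair} to $f_n$ and $g$ and letting $n\to\infty$, we get
\begin{equation}\label{bdd}
\sup_{g\in\mathcal K}\P(F^c\cap\{|g|>r^2\})\le\theta_r-\theta\to0 .
\end{equation}
For $g\in\mathcal K$, the variables $(1-1/n)g+f_n/n\in\mathcal K$ thus converge in probability to $g$ on $F^c$. On $F$ their moduli tend to infinity in probability. It follows that
\begin{equation}\label{withF}
\P(F\cup\{|g|>1\})\le\eps\quad\text{for all }g\in\mathcal K .
\end{equation}

Let $Y_t:=\P(F^c\mid\F_t)$ and $\varrho_0:=\inf\{t:Y_t\le\gamma\}$. Then $\P(F^c\cap\{\varrho_0<\infty\})\le\gamma$, and the inequality in the lemma follows from \eqref{withF}.

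Finally, given $H\in\Sone$ and $r>0$, let $\sigma:=\inf\{t:|(H\cdot S)_t|>r\}$. Then $H\I_{(0,\sigma]}\in\Sone$, and
\[
\gamma\,\P(\sigma<\varrho_0)\le\P(F^c\cap\{\sigma<\infty\})\le\P\big(F^c\cap\{|\In_S(H\I_{(0,\sigma]})|\ge r\}\big).
\]
By \eqref{bdd} this tends to $0$ as $r\to\infty$, uniformly in $H$. On $\{\sigma\ge\varrho_0\}$ we have $|\In_{S^{\varrho_0}}(H)|\le r+\sup_t|\Delta S_t|$. So $S^{\varrho_0}$ is a good integrator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume $\lambda=1$, and we take $C_0:=C_1+1$. By continuity, we can choose $\gamma\in(0,\beta-\eps)$ so small that the threshold of Proposition \ref{core} for the pair $(\eps+\gamma,\beta)$ is at most $K(\eps,\beta)$. Let $\varrho_0$ be as in Lemma \ref{local}. By Theorem BD, $S^{\varrho_0}$ is a semimartingale. Apply Proposition \ref{core} to it with $E:=\{\varrho_0<\infty\}$, and let $(M,A)$ be its decomposition. Then
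\[
\varrho:=\varrho_0\wedge\inf\{t:\Sigma_t(M,A)>K(\eps,\beta)\}
\]
and $(M^\varrho,A^\varrho)$ have the required properties.
\end{proof}

\section{The iterated logarithm is necessary}\label{sec:sharp}

We work in the augmented filtration of a Brownian motion $W$ on a bounded interval, which can be rescaled to $[0,1]$. Every local martingale is then continuous, so a continuous semimartingale has exactly one decomposition. The same holds after stopping. To show that $K^*(\eps,\beta)\ge x$, it thus suffices to find a continuous semimartingale with $\varphi_S(1)\le\eps$ whose drift has variation at least $x$ with probability greater than $\beta$.

Our main example runs through stages with increasing volatility. It survives a stage only if the noise cancels the drift accumulated during that stage.

\begin{lemma}\label{example}
If $0<2\eps\le\beta<1$, then $K^*(\eps,\beta)\ge\ell(\eps,\beta)-C$.
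\end{lemma}

\begin{proof}
If $\beta>1/2$ then $\ell(\eps,\beta)\le\log2$, so we assume $\beta\le1/2$.

\emph{Parameters.} Let $p_j$ be the probability that a standard normal variable is at most $-j$. By the usual Gaussian tail bounds, $p_j=\exp(-j^2/2-r_j)$ with $0<r_j\le\log(6j)$ for $j\ge1$. Put
\[
\theta_j:=\frac{3(1-j^{-1/2})}{j^2},\qquad t_k:=\sum_{j\ge k}\theta_j^2,\qquad b_k:=k\theta_k+\sum_{j>k}\theta_j\sqrt{2r_j}.
\]
Then $t_k=3k^{-3}\big(1-\frac{12}7k^{-1/2}+O(k^{-1})\big)$ and $b_k=O(k^{-3/4})$, so that
\[
\frac{(1-b_k)^2}{2t_k}=\frac{k^3}6+\frac27k^{5/2}+O(k^{9/4}).
\]
On the other hand, $\sum_{j=m}^k\log(1/p_j)\le(k^3-m^3)/6+Ck^2$ for $1\le m\le k$. Hence there is an absolute integer $m_0\ge2$ such that, for $k\ge m\ge m_0$, we have $b_k<1$ and
\begin{equation}\label{budget}
\frac{(1-b_k)^2}{2t_k}\ge\frac{m^3}6+\sum_{j=m}^k\log\frac1{p_j}+k .
\end{equation}
Let $m\ge m_0$ be the least integer with $m^3/6\ge\log(\beta/\eps)$. Let $n\ge m-1$ be the largest integer with $\prod_{j=m}^np_j\ge2\beta$. Since $\beta\ge2\eps$, we have $m^3\le C\log(\beta/\eps)$. The maximality of $n$ gives $\log(1/(2\beta))\le C(n+1)^3$, and therefore $\log(1/\eps)\le C(n+1)^3$. Consequently
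\begin{equation}\label{drift}
\sum_{j=m}^nj\theta_j\ge3\log\frac{n+1}m-C\ge\ell(\eps,\beta)-C .
\end{equation}
If $n=m-1$, the lemma follows from \eqref{drift}. So let $n\ge m$.

\emph{The process.} Take consecutive unit time intervals $I_{n+1},I_n,\dots,I_m$, in this order. Let $E_{n+1}$ be an event determined by $W$ on $I_{n+1}$, with probability $2\beta/\prod_{j=m}^np_j$. For $m\le j\le n$ let $dB^j:=dW+j\,dt$ on $I_j$, let $N_j$ be the increment of $B^j$ over $I_j$, and let $E_j:=\{N_j\le0\}$. These events are independent, and $\P(E_j)=p_j$ for $m\le j\le n$.

Call $I_j$, $m\le j\le n$, \emph{active} if $E_{n+1}\cap\dots\cap E_{j+1}$ occurs. Set $S_0:=0$, with $dS:=\theta_j\,dB^j$ on each active interval $I_j$ and $dS:=0$ elsewhere. With probability at least $2\beta$ all of $I_n,\dots,I_m$ are active, and then the variation of the drift is the sum in \eqref{drift}. It remains to show that $\varphi_S(1)\le\eps$.

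\emph{The integrals.} Fix $H\in\Sone$. Let $Y_j:=\int_{I_j}H\,dB^j$, and let $\E_j$ denote conditional expectation given the past at the start of $I_j$. For $u>0$,
\begin{equation}\label{free}
\E_j[e^{uY_j}]\le e^{uj+u^2/2}.
\end{equation}
By Girsanov's theorem, $B^j$ is a Brownian motion on $I_j$ under the measure with density $\exp(-jN_j+j^2/2)$. On $E_j$ the reciprocal of this density is at most $e^{-j^2/2}$. Hence, for every $u'>0$,
\[
\E_j[e^{u'Y_j}\I_{E_j}]\le e^{-j^2/2+u'^2/2}=p_j\,e^{r_j+u'^2/2}.
\]
Take $u':=u+\sqrt{2r_j}$. Jensen's inequality, conditionally on $E_j$, yields
\begin{equation}\label{tied}
\E_j[e^{uY_j}\I_{E_j}]\le p_j\exp\Big(\frac{ur_j}{u'}+\frac{uu'}2\Big)\le p_j\exp\Big(u\sqrt{2r_j}+\frac{u^2}2\Big).
\end{equation}
If $I_k$ is the last active interval, then $E_{n+1}\cap\dots\cap E_{k+1}$ occurs and $\In_S(H)=\sum_{j=k}^n\theta_jY_j$. Apply the exponential Markov inequality with parameter $s:=(1-b_k)/t_k$. Conditioning successively, we use \eqref{free} for $j=k$ and \eqref{tied} for $j>k$, with $u=s\theta_j$. This gives
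\begin{align*}
\P\big(I_k\text{ is the last active interval},\ \In_S(H)>1\big)
&\le\P(E_{n+1})\Big(\prod_{j=k+1}^np_j\Big)e^{-s+sb_k+s^2t_k/2}\\
&=\frac{2\beta}{\prod_{j=m}^kp_j}\exp\Big(-\frac{(1-b_k)^2}{2t_k}\Big).
\end{align*}
By \eqref{budget} and the choice of $m$, this is at most $2\eps e^{-k}$. The same holds for $-H$, and $\In_S(H)=0$ if no interval is active. So $\varphi_S(1)\le4\eps\sum_{k\ge2}e^{-k}<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bounds are contained in Theorem \ref{main}, so the first assertion follows from Lemma \ref{example}. The process $S_t=t$ shows that $K^*\ge1$.

Next, let $S$ vanish on an initial interval, which determines an event $E$ of probability $\beta'>\beta$. On a subsequent interval of length $T$, let $dS:=\I_E(dW+dt)$. The drift has variation $T$ on $E$. Fix $H\in\Sone$, let $P:=\P(\cdot\mid E)$ and $D:=\{|\In_S(H)|\le1\}$, and let $\tilde P$ be obtained from $P$ by removing the drift with Girsanov's theorem. Under $\tilde P$, the process $H\cdot S$ is a time-changed Brownian motion whose clock does not exceed $T$. So $\tilde P(D)$ is at least the probability that a Brownian motion stays in $(-1,1)$ up to time $T$. This is at least $e^{-\pi^2T/8}$, by optional stopping of the martingale $e^{\pi^2t/8}\cos(\pi W_t/2)$. The Cauchy--Schwarz inequality gives $\tilde P(D)^2\le e^TP(D)$. Hence $P(D)\ge e^{-4T}$ and
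\[
\varphi_S(1)\le\beta'(1-e^{-4T}).
\]
If $e^{-4T}>\delta$ and $\beta'$ is close to $\beta$, this is at most $\eps$. Therefore $K^*(\eps,\beta)\ge\frac14\log(1/\delta)$. When $\beta=\eps$ every $T$ is allowed, so no finite bound holds.

It remains to show that $\ell(\eps,\beta)\le CK^*(\eps,\beta)$ for $\eps<\beta<2\eps$. Since $\log(\beta/\eps)\ge\delta$, we have $\ell(\eps,\beta)\le\log\log(1/\eps)+\log(1/\delta)$. The second term was just dealt with. The first is negative if $\eps\ge1/2$. If $\eps<1/2$, Lemma \ref{example} bounds it by $K^*(\eps,2\eps)+C\le K^*(\eps,\beta)+C$.
\end{proof}

\section{Ramifications}\label{sec:ram}

For $1\le p<\infty$ it is classical that the $\mathcal H^p$-norm $\inf_{(M,A)}\|\Sigma_1(M,A)\|_p$ is at most $C_p\sup_{H\in\Sone}\|\In_S(H)\|_p$; see \cite[Chapter VII]{DM82} and \cite[Chapter V]{Pr05}. An argument based on the canonical decomposition must give a constant of order at least $p$, as the example $S=\I_{[\tau,1]}$ shows. Our decomposition gives a bounded constant, and it also covers $p<1$.

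\begin{theorem}\label{moments}
Let $S$ be a good integrator and $(M,A)$ the decomposition of Lemma \ref{clip}. For all $0<p\le\infty$,
\[
\|\Sigma_1(M,A)\|_p\le C_p\sup_{H\in\Sone}\|\In_S(H)\|_p ,
\]
where $C_p$ depends only on $p$ and $\sup_{1\le p\le\infty}C_p<\infty$.
\end{theorem}

\begin{proof}
The case $p=\infty$ follows by letting $p\to\infty$. So let $p<\infty$ and $q:=p\vee1$, and assume by scaling that the supremum is at most $1$. For $k\ge0$ put
\[
s_k:=q2^{-k},\qquad\sigma_k:=\inf\{t:Q_t(s_k)>16q\},\qquad\kappa:=\min\{k:\sigma_k=\infty\},
\]
and let $\sigma_{-1}:=0$. The $\sigma_k$ increase with $k$, and $\kappa$ is finite because $Q_1(s)\le s^2[S]_1$.

Along a subsequence of generations $N$, the convergence in (B) holds almost surely for all the functions $s_kx\tanh(s_kx)$. On $\{\kappa\ge1\}$ we apply Lemma \ref{tilt} with $s=s_{\kappa-1}$ and $u=16q$. For large $N$ in the subsequence it gives
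\[
\E_\xi\Big|\sum_i\xi_ia_i^N\Big|^p\ge\tfrac34e^{-16q}\,2^{\kappa p}.
\]
By Fatou's lemma,
\begin{equation}\label{kappa}
\E[2^{\kappa p}]\le1+\tfrac43e^{16q}\le e^{17q}.
\end{equation}

Use Lemma \ref{clip} with $\eta:=s_k$ on $(\sigma_{k-1},\sigma_k]$. By (A) and Fatou's lemma, $\|(H\cdot S)_1\|_p\le1$. From $x^2\le2x\tanh x+4(x\tanh x)^2$ and $Q_1(s_\kappa)\le16q$ we get $[S]_1^{1/2}\le C2^\kappa$.

For $k\le\kappa$, the times in $[\sigma_{k-1},\sigma_k)$ contribute at most $(16q+\log2)/s_k$ to $\Gamma(\eta)$. Indeed, $L_t(s_k)\le16q$ for $t<\sigma_k$. Moreover, by \eqref{elem}, a jump $x$ at $\sigma_{k-1}$ contributes at most $|x|\le(\log\cosh(s_kx)+\log2)/s_k$. Hence $\Gamma(\eta)\le C2^\kappa$.

Finally, let $W_k:=q^{-1}\log^+(Z_{\sigma_k\wedge1}/Z_{\sigma_{k-1}\wedge1})$ and $Y:=\sup_k2^kW_k^2$. Then
\[
\int_0^1\frac{d\log Z_t}{\eta_t}\le\sum_{k\le\kappa}2^kW_k\le Y^{1/2}\sum_{k\le\kappa}2^{k/2}\le2(2^\kappa+Y).
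\]
The supermartingale property gives $\P(W_k>x)\le e^{-qx}\,\P(\kappa\ge k)$ for $x>0$. So $\E[W_k^{2p}]\le C^q\,\P(\kappa\ge k)$, and
\[
\E[Y^p]\le C^q\sum_k2^{kp}\,\P(\kappa\ge k)\le\frac{C^q}{1-2^{-p}}\,\E[2^{\kappa p}].
\]
Inserting these bounds and \eqref{kappa} into \eqref{path} completes the proof.
\end{proof}

We close with a remark on Riemann sums. It is shown in \cite[Section 6]{BS14} that each $\In_S(H)$, $H\in\Sone$, is a limit in probability of sums $\sum_iH'_{(i-1)2^{-N}}\,a_i^N$, where $H'$ is continuous, adapted and bounded by $1$, and may depend on $N$. Consequently $\varphi_S(\lambda)$ is unchanged if the supremum is taken over these sums only. Theorem \ref{main} is therefore also a sharp quantitative form of the characterization of semimartingales by Riemann sums obtained in \cite{BS14}.

\begin{thebibliography}{BSV11}

\bibitem[AS26]{AS26} A.~Arandjelovi\'c and U.~Schmock. Algorithmic trading and stochastic integration. arXiv:2609.31578, 2026.

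\bibitem[BSV11]{BSV11} M.~Beiglb\"ock, W.~Schachermayer and B.~Veliyev. A direct proof of the Bichteler--Dellacherie theorem and connections to arbitrage. \emph{Ann. Probab.} 39 (2011), 2424--2440.

\bibitem[BS14]{BS14} M.~Beiglb\"ock and P.~Siorpaes. Riemann-integration and a new proof of the Bichteler--Dellacherie theorem. \emph{Stochastic Process. Appl.} 124 (2014), 1226--1235. arXiv:1201.1996.

\bibitem[Bi81]{Bi81} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.} 9 (1981), 49--89.

\bibitem[Bi02]{Bi02} K.~Bichteler. \emph{Stochastic Integration with Jumps}. Cambridge University Press, 2002.

\bibitem[BrS99]{BrS99} W.~Brannath and W.~Schachermayer. A bipolar theorem for $L^0_+(\Omega,\F,\P)$. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Springer, 1999, 349--354.

\bibitem[Da70]{Da70} B.~Davis. On the integrability of the martingale square function. \emph{Israel J. Math.} 8 (1970), 187--190.

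\bibitem[DM82]{DM82} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem[Hi93]{Hi93} P.~Hitczenko. Domination inequality for martingale transforms of a Rademacher sequence. \emph{Israel J. Math.} 84 (1993), 161--178.

\bibitem[JP12]{JP12} J.~Jacod and P.~Protter. \emph{Discretization of Processes}. Springer, 2012.

\bibitem[JS03]{JS03} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[KW92]{KW92} S.~Kwapie\'n and W.~A.~Woyczy\'nski. \emph{Random Series and Stochastic Integrals: Single and Multiple}. Birkh\"auser, 1992.

\bibitem[Me80]{Me80} J.~M\'emin. Espaces de semi martingales et changement de probabilit\'e. \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 9--39.

\bibitem[MS90]{MS90} S.~J.~Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.} 109 (1990), 517--522.

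\bibitem[PZ11]{PZ} T.~Pham and J.~Zhang. Some norm estimates for semimartingales. arXiv:1107.4020, 2011.

\bibitem[Pr05]{Pr05} P.~Protter. \emph{Stochastic Integration and Differential Equations}. Second edition, Springer, 2005.

\end{thebibliography}

\end{document}
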